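\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bk}{\Bbbk}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\gr}{\operatorname{gr}}
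\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Modular character sheaves]{Modular character sheaves for classical graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the character sheaves, with coefficients of arbitrary characteristic, for the inner gradings of special linear Lie algebras and for the classical gradings of Vinberg's type II. More precisely, we compute the Fourier transform of every nilpotent orbital complex. In characteristic $2$ we do the same for all classical types.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{X}, Xue studied character sheaves for two families of cyclically graded Lie algebras: the gradings given by inner automorphisms of $SL_N$, called type AI, and the classical gradings of type II in Vinberg's classification~\cite{V}. For complex coefficients she listed the character sheaves, conditionally on two conjectures about those with nilpotent support. We strengthen these theorems in three ways. The coefficients may have any characteristic. We compute the Fourier transform of each orbital complex, and not only the set of all transforms. No conjecture is assumed.

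The setting is as follows. An automorphism $\theta$ of finite order of a complex reductive group $G$ grades its Lie algebra, $\Lg=\bigoplus\Lg_i$, and $K=(G^\theta)^0$ acts on the dual spaces $\Lg_1$ and $\Lg_{-1}$. Let $\cN_{\pm1}\subset\Lg_{\pm1}$ be the nilpotent cones. Sheaves have coefficients in an algebraically closed field $\bk$ of characteristic $\ell\geq0$. An \emph{orbital complex} is a simple $K$-equivariant perverse sheaf on $\cN_{-1}$, and a \emph{character sheaf} is the Fourier transform of an orbital complex.

In type II the answer takes the following form. The graded Jordan type of a nilpotent orbit is uniquely $\lambda=\nu^\circ\sqcup\mu$, where $\mu$ is distinguished and $\nu^\circ$ is a periodic part, encoded by a partition $\nu$. Write $\nu=\sum_qq\,\nu_{(q)}$, where $q$ runs over the powers of $\ell$ and each $\nu_{(q)}$ is $\ell$-restricted. Then (Theorem~\ref{thm-II})
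\begin{equation}\label{eq-main}
\fF\,\IC(\cO^-_\lambda,\bk)\cong\IC\bigl(S(\pi(\nu),\check\mu),\cL_\nu\bigr).
\end{equation}
The elements of the stratum $S(\pi(\nu),\check\mu)$ have a nilpotent summand of the type $\check\mu$ dual to $\mu$, and $|\nu_{(q)}|$ pairs of invertible Jordan blocks of size $q$ for each $q$. The local system $\cL_\nu$ comes from the simple modules of symmetric groups labelled by the $\nu_{(q)}$. Theorem~\ref{thm-AI} is the corresponding statement in type AI, for every central character. Conjectures 4.1 and 5.1 of~\cite{X} follow, for every $\ell$. For $\ell=2$ we also prove~\eqref{eq-main} in the remaining classical types I and III, with $K$ replaced by the full isometry group. We do not treat types I and III for $\ell\neq2$, where an orbit may carry several local systems with the same central character.

For $\ell=0$, the character sheaves in type AI with trivial central character were found by Lusztig~\cite{L3}, and symmetric pairs are treated in~\cite{H,VX1,VX2}. Cuspidal character sheaves for $\ell=0$ are the subject of the recent papers~\cite{LTVX,LVX}, which settle the expectations of~\cite{X} about them. For $\ell>0$ the closest work is the modular generalised Springer correspondence of Achar, Henderson, Juteau and Riche~\cite{AHJR1,AHJR2}, which contains the ungraded case of our results. We take from it the role of the expansion $\nu=\sum q\,\nu_{(q)}$, and the strategy of replacing the decomposition theorem by counting and by inequalities in the closure order. For $\bZ$-gradings, see~\cite{C} for modular coefficients and~\cite{EM,HL} for the duality $\mu\mapsto\check\mu$.

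Section~\ref{sec-pre} describes the gradings and proves a lemma on parabolic restriction. Section~\ref{sec-nilp} concerns orbits and strata. Type AI is treated in Section~\ref{sec-AI}. The main tools there are a modular version of the block decomposition of Lusztig and Yun~\cite{LY}, and a determinant formula for the Euler characteristics of Fourier transforms. In Section~\ref{sec-II} we deduce the other types from type AI, by parabolic restriction in types II and III, and by Smith theory, as developed by Treumann~\cite{T}, in type I.

\section{Preliminaries}\label{sec-pre}

\subsection{Classical graded Lie algebras}
We use the description by quivers, see~\cite{V} and~\cite[\S3]{LVX}. Let $V=\bigoplus_{i\in\bZ/m}V_i$ be a graded vector space of dimension $N$ and let $G_V=\prod GL(V_i)$. The spaces $E_V^\pm$ of endomorphisms of degree $\pm1$ are dual under the trace form.

{\bf Type AI.} Here $K=G_V\cap SL(V)$ and $\Lg_{\pm1}=E_V^\pm$.

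{\bf Types I, II, III.} The space $V$ has a non-degenerate bilinear form which pairs $V_i$ with $V_{\kappa-i}$, for a fixed $\kappa$. There are scalars $\epsilon_i,\eta$ with $(w,v)=\epsilon_i(v,w)$ for $v\in V_i$, and $\epsilon_i=\eta^2\epsilon_{i+1}$. The formula $(\xi v,w)=\eta^{\pm1}(v,\sigma(\xi)w)$ defines an involution $\sigma$ of $E_V^\pm$, and $\Lg_{\pm1}$ is its fixed space. Type III is the case $\eta^m=-1$. If $\eta^m=1$, we rescale the form on each $V_i\times V_{\kappa-i}$ so that $\eta=1$. The form is then symmetric (type I) or alternating (type II, comprising AII, CII and DII of~\cite{X}). In these three types $K$ denotes the group of all isometries in $G_V$. Its identity component is $(G^\theta)^0$, and in type II it is connected.

Note that $m$ is the number of vertices, so an outer automorphism of $SL_N$ has order $2m$. For $m=1$ we keep the scalar matrices in $\Lg_{\pm1}$. This changes character sheaves only by an external product with the constant sheaf on a line.

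\subsection{Representations of symmetric groups}
Let $Q=\{1,\ell,\ell^2,\dots\}$ if $\ell>0$, and $Q=\{1\}$ if $\ell=0$. A partition $\rho$ is \emph{restricted} if $\ell=0$ or $\rho_i-\rho_{i+1}<\ell$ for all $i$. The simple $\bk S_r$-modules are the modules $D^{\rho^t}$ of~\cite{J}, with $\rho\vdash r$ restricted. The module $D^{\rho^t}$ is a composition factor of the permutation module $M^{\rho^t}$, and $\rho=(1^r)$ gives the trivial module.

Every partition is uniquely a termwise sum $\nu=\sum_{q\in Q}q\,\nu_{(q)}$ with all $\nu_{(q)}$ restricted. Let $\pi(\nu)$ be the partition having $|\nu_{(q)}|$ parts equal to $q$ for each $q\in Q$. For a partition $\pi$, let $W_\pi$ be the product of symmetric groups permuting its equal parts. Put $R_\nu=\boxtimes_qD^{\nu_{(q)}^t}$. Then $\nu\mapsto(\pi(\nu),R_\nu)$ is a bijection onto the pairs consisting of a partition $\pi$ with parts in $Q$ and a simple $\bk W_\pi$-module.

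Partitions are ordered by dominance and orbits by closure. We often use the following principle.
\begin{equation}\label{perm}
\text{A permutation $\phi$ of a finite poset with $\phi(\lambda)\leq\lambda$ for all $\lambda$ is the identity.}
\end{equation}

\subsection{Fourier transform and parabolic restriction}
All complexes are monodromic for the scaling action. We write $\fF$ for the Fourier--Sato transform in either direction between $\Lg_{-1}$ and $\Lg_1$. It is a $t$-exact equivalence, it preserves singular supports, and $\fF^2$ fixes the isomorphism classes of simple perverse sheaves~\cite[\S3.7, 5.5.5, 10.3.18]{KS}.

A \emph{constituent} of a complex $F$ is a composition factor of one of its perverse cohomology sheaves. Suppose that $S$ is smooth and open in a closed set containing $\supp F$, and that $F|_S$ is a shifted local system. Then $\IC(S,\cL)$ is a constituent of $F$ for every composition factor $\cL$ of that local system.

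Let $\gamma$ be a cocharacter of $K$, or of the group $\hat K$ of \S\ref{ssec-central}, and let $L$ be its centraliser. Let $\Ll_{\pm1}\subset\Lp_{\pm1}\subset\Lg_{\pm1}$ be the parts of $\gamma$-weight $0$ and $\geq0$, and let $p:\Lp_{\pm1}\to\Ll_{\pm1}$ be the projection. Parabolic restriction is $\Res F=p_!(F|_{\Lp_{\pm1}})$. Parabolic restriction and induction commute with $\fF$ up to shift. This is a formal consequence of~\cite[3.7.13--3.7.15]{KS}, valid for any $\bk$; compare~\cite[\S2]{AHJR1} and~\cite[\S1]{LTVX}.

\begin{lemma}\label{lem-res}
Let $A=\IC(S,\cL)$ be an equivariant perverse sheaf on $\Lg_{\pm1}$, with $S$ smooth and $K$-stable. Let $S'$ be an $L$-stable open subset of $S\cap\Ll_{\pm1}$ whose components are permuted transitively by $L$, and let $\cL'$ be a composition factor of $\cL|_{S'}$. Then
\[
\supp\fF\,\IC(S',\cL')\subset\supp\fF A.
\]
In particular, if $A$ is a character sheaf, then so is $\IC(S',\cL')$.
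\end{lemma}

\begin{proof}
The fixed locus $S\cap\Ll_{\pm1}$ of $\gamma$ in $S$ is smooth. Since $\bar S\setminus S$ is closed and $\gamma$-stable, $p^{-1}(S')\cap\bar S$ lies in $S$. It is the attracting set of $S'$, so it is a bundle of affine spaces over $S'$ by Bia{\l}ynicki-Birula's theorem. Hence $(\Res A)|_{S'}$ is a shift of $\cL|_{S'}$. For every equivariant $F$ we have $\supp\Res F\subset\supp F\cap\Ll_{\pm1}$. So $\IC(S',\cL')$ is a constituent of $\Res A$. Its transform is a constituent of $\Res\fF A$, which is supported in $\supp\fF A$.
\end{proof}

\section{Nilpotent orbits and component groups}\label{sec-nilp}

\subsection{Multisegments}
We regard $x\in E_V^+$ and $y\in E_V^-$ as graded modules over $\bC[x]$ and $\bC[y]$. The indecomposable nilpotent modules are the \emph{segments} $[i;n]$, for $i\in\bZ/m$ and $n\geq1$. Such a module has a basis in degrees $i,i+1,\dots,i+n-1$, which $x$ shifts up, or which $y$ shifts down. The other indecomposable $\bC[x]$-modules are $J(n,z)=\bC[x]/(x^m-z)^n$, for $z\in\bC^*$. A \emph{multisegment} $\lambda$ is a finite multiset of segments, and $\cO_\lambda^\pm$ is the set of elements of $\Lg_{\pm1}$ of type $\lambda$.

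\subsection{Orbits and component groups of centralisers}\label{ssec-orb}
In types I, II and III we use the following standard facts (see~\cite{QSS}, and~\cite[\S3]{LVX} for nilpotent elements).
\begin{itemize}
\item Two elements of $\Lg_{\pm1}$ are $K$-conjugate if and only if they are $G_V$-conjugate.
\item Every element is an orthogonal sum of indecomposable modules carrying a form of the given type and of hyperbolic modules $\Hyp(M)=M\oplus M^*$.
\item The reductive quotient of a centraliser is a product of general linear, symplectic and orthogonal groups. Orthogonal factors come only from indecomposables carrying a form.
\end{itemize}
The dual of $J(n,z)$ is $J(n,\eta^mz)$. A form on a cyclic module for which the operator is self-adjoint is symmetric. So in type I every self-dual indecomposable carries a form, in type II no indecomposable does, and in type III no $J(n,z)$ does. Component groups are therefore trivial in type II, and are $2$-groups in types I and III.

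\subsection{Distinguished nilpotent orbits}
An element of $\cN_{\mp1}$ is \emph{distinguished} if all elements of $\Lg_{\pm1}$ commuting with it are nilpotent. For a partition $\nu$, let $\nu^\circ$ be the multisegment $\bigsqcup_s\bigsqcup_{i\in\bZ/m}[i;\nu_s]$, taken once in types AI and I, and twice in types II and III.

\begin{lemma}\label{lem-dist}
An orbit $\cO^\pm_\lambda$ is distinguished if and only if $\lambda$ contains no $(k)^\circ$ with $k\geq1$. Thus $\lambda=\nu^\circ\sqcup\mu$ gives a bijection between nilpotent orbits and pairs $(\nu,\mu)$, where $\nu$ is a partition and $\mu$ is a distinguished orbit for the complementary dimension vector.
\end{lemma}

\begin{proof}
For types AI and II see also~\cite[\S3]{X}. Suppose that $y\in\cO_\lambda^-$ commutes with a non-nilpotent $x\in\Lg_1$. Let $U$ be a generalised eigenspace of $x^m$ with non-zero eigenvalue. Then $x$ identifies the $\bC[y]$-module $U$ with its shift, so the multiplicity of $[i;k]$ in $U$ is independent of $i$. In type III the eigenspaces come in dual pairs. In type II this multiplicity is even, because $[0;k]$ is self-dual with respect to the alternating form $(v,x^tw)$ on $U$, for a suitable $t$. Hence $\lambda$ contains some $(k)^\circ$.

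Conversely, suppose that $\lambda$ contains $(k)^\circ$. Then $y$ has as a summand the module $M=\bC[x,y]/(x^m-1,y^k)$, or $\Hyp(M)$ in types II and III. In type I the form on $M$ is the coefficient of $x^{\kappa+k-1}y^{k-1}$ in a product. Multiplication by $x$, extended by zero, shows that $y$ is not distinguished.
\end{proof}

If $\cO_\mu^-$ is distinguished, its conormal bundle lies in the union of the conormal bundles of the orbits in $\cN_1$. It therefore has the same closure as the conormal bundle of one orbit $\cO^+_{\check\mu}$. In other words, $\check\mu$ is the type of a generic element of $\Lg_1$ commuting with a given $y\in\cO_\mu^-$. This is Pyasetskii's duality~\cite{P}. By symmetry it is a bijection between the distinguished orbits in $\cN_{-1}$ and those in $\cN_1$.

\begin{lemma}\label{lem-dual}
If $\fF\,\IC(\cO_\mu^-,\bk)=\IC(\cO^+_{\mu'},\bk)$, then both orbits are distinguished. If such a $\mu'$ exists for every distinguished $\mu$, then $\mu'=\check\mu$.
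\end{lemma}

\begin{proof}
The common singular support lies in $\overline{\cO_\mu^-}\times\overline{\cO_{\mu'}^+}$ and contains both conormal bundles. So both orbits are distinguished and $\check\mu\leq\mu'$. Now apply~\eqref{perm}.
\end{proof}

\subsection{Strata}\label{ssec-strata}
Two elements of $\Lg_1$ lie in the same \emph{Jordan class} if their decompositions into indecomposables agree up to a bijective renaming of the non-zero eigenvalues of $x^m$. There are finitely many Jordan classes, and they are locally closed and smooth. In type AI this is standard, and the other classes are fixed loci of $\sigma$ in classes of type AI.

Let $S$ be a Jordan class and let $\gamma$ be as in Lemma~\ref{lem-res}. For $x\in S\cap\Ll_1$, the Jordan classes of the restrictions of $x$ to the weight spaces of $\gamma$ are locally constant. Indeed, each eigenvalue $z$ can be followed continuously, and the ranks of $x^j$ and $(x^m-z)^j$ on $V_i$ are constant. These ranks are sums of the lower semicontinuous ranks on the weight spaces. This remark supplies the open sets $S'$ whenever we apply Lemma~\ref{lem-res}.

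For a partition $\pi=(\pi_1,\dots,\pi_r)$, let $S(\pi,\mu)\subset\Lg_1$ be the Jordan class of
\[
x'\oplus\bigoplus_sJ(\pi_s,z_s)\quad\text{(AI, I)},\qquad
x'\oplus\bigoplus_s\Hyp J(\pi_s,z_s)\quad\text{(II, III)}.
\]
Here $x'\in\cO_\mu^+$, and the $z_s$ (in type III, the $\pm z_s$) are distinct and non-zero. Numbering the $r$ summands gives a $W_\pi$-covering $\tilde S$ of $S(\pi,\mu)$, whose components are permuted transitively by $K$. If $\pi$ is a multiple of $\pi(\nu)$, the module $R_\nu$ therefore defines an irreducible equivariant local system $\cL_\nu$ on $S(\pi,\mu)$.

\section{Character sheaves: inner automorphisms of $SL_N$}\label{sec-AI}

\subsection{Central characters}\label{ssec-central}
Let $C_n$ denote the group of complex $n$-th roots of unity. Fix $a\geq1$ invertible in $\bk$ and an injective character $\psi:C_a\to\bk^*$. Put
\[
d=\gcd(a,m),\qquad b=a/d,\qquad e=m/d,\qquad
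\hat K=\{(g,u)\in G_V\times\bC^*\mid\det g=u^a\}.
\]
If $a\mid N$, the quotient of $\hat K$ by the central torus $\{(z,z^{N/a})\}$ is $K/C_{N/a}$, and $C_a=\{(1,u)\}$ maps isomorphically onto $C_N/C_{N/a}$. So to treat all characters of the centre $C_N$ of $SL_N$, it suffices to consider, for each $(a,\psi)$, the $\hat K$-equivariant complexes on which $C_a$ acts through $\psi$. Unless stated otherwise, complexes in this section are of this kind.

Call $\xi\in E_V^\pm$ \emph{divisible} if all its indecomposable summands have dimension divisible by $a$. Equivalently, $\det$ is the $a$-th power of a character of the connected group $\Aut(\xi)$. Our complexes have zero stalks at non-divisible points. A divisible orbit carries exactly one irreducible local system $\cE$, and it has rank one. For a divisible multisegment $\lambda$ put $I_\lambda^\pm=\IC(\cO_\lambda^\pm,\cE)$, and let $M_\lambda^\pm$ be the extension of $\cE$ by zero.

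We write parabolic induction, without shift, as a product $F'*F''$. Its stalk at $\xi$ is the cohomology of the projective variety of $\xi$-stable graded subspaces $U$ of the appropriate dimension vector, with coefficients in $F'_{\xi|U}\otimes F''_{\xi|V/U}$. The product is associative. Up to shift it commutes with $\fF$ and with Verdier duality, which replaces $\psi$ by $\psi^{-1}$.

\subsection{Character sheaves}
For a \emph{colour} $c\in\bZ/d$ and a partition $\nu$, put
\[
\nu[c]=\bigsqcup_s\ \bigsqcup_{i\in\bZ/m,\ i\equiv c\ (d)}[i;a\nu_s].
\]
A divisible multisegment is \emph{aperiodic} if it contains no $(k)[c]$ with $k\geq1$. Every divisible multisegment is uniquely of the form
\begin{equation}\label{eq-dec}
\lambda=\bigsqcup_{c\in\bZ/d}\nu^c[c]\sqcup\mu,\qquad\mu\text{ aperiodic}.
\end{equation}

Let $\Gamma$ be the quiver with vertex set $\bZ/m$ and arrows $i\to i+a$. It is a disjoint union of $d$ cyclic quivers with $e$ vertices. \emph{Contraction} replaces $[i;ak]$ by the segment $(i,i+a,\dots,i+(k-1)a)$ of $\Gamma$. It is a bijection $\lambda\mapsto\bar\lambda$ from divisible multisegments to multisegments of $\Gamma$. By Lemma~\ref{lem-dist} it matches the aperiodic ones with the distinguished ones. For $\mu$ aperiodic, let $\mu^\sharp$ be the aperiodic multisegment whose contraction is the Pyasetskii dual of $\bar\mu$. If $a=1$, then $\mu^\sharp=\check\mu$.

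We next construct local systems of rank one. Suppose that $\dim V_i=bk$ for all $i$. For $q\mid k$, let $Y_q$ be the union of the strata $S(b\pi,\emptyset)$ over the $\pi\vdash k$ with all parts divisible by $q$. Put $Y=Y_1$. Thus $Y_q$ consists of the invertible $x$ such that $x^m|_{V_0}$ is regular and its characteristic polynomial is a $bq$-th power. On regular matrices the characteristic polynomial is a smooth map with irreducible fibres, and $P\mapsto P^{bq}$ is a closed embedding on monic polynomials. So $Y_q$ is smooth and irreducible.

Let $\cK$ be the Kummer local system of order $a$ on $\bC^*$ given by $\psi$. For $x\in Y$ and a generator $v\in V_i$ of the $\bC[x]$-module $V$, put
\[
\Delta(x,v)=v\wedge xv\wedge\dots\wedge x^{N-1}v\in\textstyle\bigwedge^NV\setminus\{0\}\cong\bC^*.
\]
For fixed $x$ the generators form an $\Aut(x)$-torsor. On it $\Delta^*\cK$ is trivial, since $x$ is divisible. So $\Delta^*\cK$ descends to an equivariant local system $\cK_i$ on $Y$.

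\begin{lemma}\label{lem-K}
The local system $\cK_i$ depends only on the colour of $i$. It restricts to $\cK_i\boxtimes\cK_i$ on direct sums $x'\oplus x''\in Y$. For $q\in Q$, the $d$ local systems $\cK_c$ on $S((bq),\emptyset)$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
We have $\Delta(x,xv)=\det(x)\Delta(x,v)$. Also $\det x=\pm\zeta^b$, where $\zeta$ is the regular function on $Y$ equal to $\prod z_s^{\pi_s}$ on $S(b\pi,\emptyset)$. Hence $\cK_{i+1}\cong\cK_i\otimes\zeta^*\cK^{\otimes b}$. The first and last claims follow, because $\cK^{\otimes b}$ has order $d$ and $q$ is prime to $d$.

For the second claim, let $P'(t^m)^b$ and $P''(t^m)^b$ be the characteristic polynomials of $x'$ and $x''$. Up to sign, $\Delta(x'\oplus x'',v'+v'')$ is $\Delta(x',v')\Delta(x'',v'')$ times their resultant. Up to sign, this resultant is the $mb^2$-th power of the resultant of $P'$ and $P''$, and $a\mid mb$.
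\end{proof}

For $\lambda$ as in~\eqref{eq-dec}, put $\pi=\bigsqcup_c\pi(\nu^c)$ and $S_\lambda=S(b\pi,\mu^\sharp)$. Consider the finite covering of $S_\lambda$ obtained by colouring the invertible summands so that those of colour $c$ have type $b\pi(\nu^c)$. Let $\cT_\lambda$ be the direct image under this covering of
\[
\boxtimes_c(\cK_c\otimes\cL_{\nu^c})\boxtimes\cE,
\]
and put $A_\lambda=\IC(S_\lambda,\cT_\lambda)$.

\begin{theorem}\label{thm-AI}
For every divisible multisegment $\lambda$ we have $\fF I_\lambda^-\cong A_\lambda$. In particular, the $A_\lambda$ are precisely the character sheaves with central character $\psi$.
\end{theorem}

The proof is given in \S\ref{ssec-proof}. We begin with two properties of the $A_\lambda$.

\begin{lemma}\label{lem-cliff}
The $A_\lambda$ are simple and pairwise non-isomorphic. If $\pi$ has $r$ parts, all in $Q$, then the $\cT_\lambda$ on $S(b\pi,\mu^\sharp)$ are exactly the irreducible local systems whose pull-back to $\tilde S$ contains some $\cK_{c_1}\boxtimes\dots\boxtimes\cK_{c_r}\boxtimes\cE$.
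\end{lemma}

\begin{proof}
By Lemma~\ref{lem-K}, different sequences of colours give non-isomorphic local systems on $\tilde S$. So the stabiliser in $W_\pi$ of one of them is the subgroup preserving the colours. It descends to the quotient of $\tilde S$ by this subgroup, as $\boxtimes_c\cK_c\boxtimes\cE$. The lemma now follows from Clifford theory.
\end{proof}

\begin{lemma}\label{lem-ind}
Suppose that $\lambda_1,\dots,\lambda_{t-1}$ have empty aperiodic part, and let $\lambda_t$ be any divisible multisegment. Let $S$ be the stratum of direct sums of elements $x_j\in S_{\lambda_j}$ with disjoint spectra. Then $A_{\lambda_1}*\dots*A_{\lambda_t}$ is supported on $\bar S$. On $S$ it is a shift of the direct image of $\boxtimes_j\cT_{\lambda_j}$ under the finite covering that records such a decomposition.
\end{lemma}

\begin{proof}
The pairs consisting of an element $x$ and an $x$-stable flag with subquotients $x_j\in\bar S_{\lambda_j}$ form an irreducible variety. On a dense open subset the $x_j$ have disjoint spectra, so the flag splits. Hence the image of this variety is $\bar S$.

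Let $x\in S$. The number of distinct non-zero eigenvalues of $x^m$ is the sum of the largest possible numbers for the $x_j^m$. So in any such flag the $x_j$ have disjoint spectra, with the generic multiplicities. Thus the flag consists of sums of generalised eigenspaces of $x^m$, and $x_j\in S_{\lambda_j}$.
\end{proof}

\subsection{Blocks}
The \emph{weight} $w(\lambda)$ of a divisible multisegment is the dimension vector of $\bar\lambda$. For example $w(\nu[c])=|\nu|\delta_c$, where $\delta_c$ is the indicator function of the vertices of colour $c$. Let $\cD_w$ be the category of complexes on $\cN_{-1}$ whose stalks vanish outside the orbits of weight $w$. For $\ell=0$ the next result is part of the theory of~\cite{LY}.

\begin{proposition}\label{prop-block}
We have $I_\lambda^-\in\cD_{w(\lambda)}$ and $\cD_w*\cD_{w'}\subset\cD_{w+w'}$. All constituents of an object of $\cD_w$ lie in $\cD_w$.
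\end{proposition}

\begin{proof}
Call a multisegment $\tau$ \emph{short} if all its segments have length $a$. A divisible element in the closure of $\cO^-_\tau$ is short. It therefore has the same rank as the elements of $\cO_\tau^-$, and by semicontinuity the same rank on each $V_i$. So it lies in $\cO^-_\tau$. Hence $M_\tau^-$ is a shift of $I^-_\tau$.

We claim that
\begin{equation}\label{eq-short}
M_\tau^-*\cD_w\subset\cD_{w(\tau)+w}\qquad\text{for $\tau$ short}.
\end{equation}
It suffices to show that $w(V)=w(U)+w(V/U)$ whenever $U$ is a short submodule of a $\bC[y]$-module $V$, and $V$ and $V/U$ are nilpotent and divisible. Filter $V$ by the $y^jV$, and give $U$ and $V/U$ the induced filtrations. For $V$ and $V/U$, the map $y:\gr_{j-1}\to\gr_j$ is bijective when $a\nmid j$, and the weight is the dimension vector of $\bigoplus_k\gr_{ak-1}$. By exactness of $\gr$, the bijectivity holds for $U$ as well. Hence $\bigoplus_k\gr_{ak-1}U$ is contained in $\gr(y^{a-1}U)$. Both have dimension $\dim U/a$, so they are equal. Since $y^{a-1}U$ has dimension vector $w(U)$, this proves~\eqref{eq-short}.

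For $y\in\cO_\lambda^-$, let $\tau_k$ be the type of $\ker y^{ak}/\ker y^{a(k-1)}$. The $\tau_k$ are short and determine the divisible multisegment $\lambda$. Put
\begin{equation}\label{eq-P}
P_\lambda=M^-_{\tau_1}*M^-_{\tau_2}*\cdots\in\cD_{w(\lambda)},
\end{equation}
and call $\sum_k\operatorname{rank}y^{ak}$ the \emph{height} of $\lambda$. If $P_\lambda$ has a non-zero stalk at $y'$, there is a $y'$-stable flag $(U_k)$ with subquotients of types $\tau_k$, and $U_k\subset\ker y'^{\,ak}$. So either $y'$ has smaller height than $\lambda$, or $U_k=\ker y'^{\,ak}$ for all $k$ and $y'\in\cO_\lambda^-$. Thus $P_\lambda$ is an iterated extension of one copy of $M_\lambda^-$ and of shifts of sheaves $M^-_{\lambda'}$ of the same weight and smaller height. By induction on the height, the $P_\lambda$ of weight $w$ generate the triangulated category $\cD_w$. With~\eqref{eq-short} this gives $\cD_w*\cD_{w'}\subset\cD_{w+w'}$.

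The Verdier dual of $P_\lambda$ is a shift of the complex $P_\lambda$ for $\psi^{-1}$. So objects of $\cD_w$ also have zero costalks along orbits of other weights, and there are no non-zero morphisms between different $\cD_w$. The category of complexes on $\cN_{-1}$ is therefore the direct sum of the $\cD_w$, which gives the remaining claims.
\end{proof}

\subsection{Euler characteristics}
Let $\chi(F)$ be the function given by the Euler characteristics of the stalks of $F$. For invariant constructible functions put $(f*g)(\xi)=\int_Uf(\xi|_U)\,g(\xi|_{V/U})$, where the integral is taken with respect to the Euler characteristic. Then $\chi(F'*F'')=\chi(F')*\chi(F'')$. For a $\bC^*$-invariant constructible function $f$ on $E_V^-$ put
\[
\hat f(x)=\int_{\operatorname{tr}xy=0}f(y)-\int_{\operatorname{tr}xy=1}f(y).
\]
By the definition of $\fF$ we have $\chi(\fF F)=\pm\widehat{\chi(F)}$, with a sign depending only on $V$. The map $f\mapsto\hat f$ commutes with $*$ and with external products, since the corresponding isomorphisms for the unshifted Fourier--Sato transform involve only even shifts.

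For nilpotent $y$, we may compute $(f*g)(y)$ on the fixed points of the torus scaling the segments of $y$. This gives
\begin{equation}\label{eq-hall}
(f*g)\Bigl(\bigsqcup_s[i_s;n_s]\Bigr)=\sum_{0\leq p_s\leq n_s}f\Bigl(\bigsqcup_s[i_s;p_s]\Bigr)\,g\Bigl(\bigsqcup_s[i_s+p_s;n_s-p_s]\Bigr).
\end{equation}
On $\cN_1$ the same formula holds with $f$ and $g$ exchanged on the right.

Introduce commuting variables $t_{i,n}$ for the segments, and put $t_{i,0}=1$. Monomials $t_\lambda$ are indexed by multisegments. We pair them with invariant functions on $\cN_{-1}$ by $\langle t_\lambda,f\rangle=f(\lambda)$. Let $T$ be the $m\times m$ matrix with entries $T_{ij}=\sum_{n\geq0,\ i+n\equiv j}t_{i,n}$. Formula~\eqref{eq-hall} says that $*$ is adjoint to the ring homomorphism given by $T\mapsto(T\otimes1)(1\otimes T)$. So pairing with $(\det T)^{-1}$ is multiplicative for $*$. Write
\[
\det T=\sum_{n\geq0}D_n,\qquad(\det T)^{-1}=\sum_{n\geq0}H_n,
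\]
where the monomials of $D_n$ and $H_n$ have dimension vector $(n,\dots,n)$.

\begin{proposition}\label{prop-det}
If $f$ is an invariant function on $\cN_{-1}$ and $x\cong\bigoplus_sJ(n_s,z_s)$, then
$\hat f(x)=(-1)^N\langle\prod_sH_{n_s},f\rangle$.
\end{proposition}

\begin{proof}
Fix $z\neq0$. Consider the functional sending $f$ to $\hat f(J(n,z))$ if $V$ has dimension vector $(n,\dots,n)$, and to $0$ if the dimension vector is not constant. It is multiplicative, because $J(n,z)$ has exactly one submodule $J(p,z)$ for each $p\leq n$, and no others. Now let $f$ be the indicator function of $\{0\}$, so that $\hat f=1$. Setting $t_{i,n}=0$ for $n\geq2$ turns $\det T$ into $1-(-1)^m\prod_it_{i,1}$. So on such $f$ our functional agrees with $f\mapsto(-1)^N\langle(\det T)^{-1},f\rangle$. These indicator functions generate the algebra, by the triangularity of the complexes~\eqref{eq-P} for $a=1$. This proves the formula for indecomposable $x$.

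In general, compute $\hat f(x)$ on the fixed points of the torus scaling the summands $x_s$ of $x$. With $1_\lambda$ the indicator function of $\cO_\lambda^-$, this gives
$\hat f(x)=\sum_{(\lambda_s)}f(\bigsqcup_s\lambda_s)\prod_s\hat1_{\lambda_s}(x_s)$, and the formula follows.
\end{proof}

Let $\mathsf e_\nu,\mathsf h_\nu,\mathsf m_\nu$ be the elementary, complete and monomial symmetric functions, with the usual scalar product $(\ ,\ )$. For $f$ supported on the orbits of weight $k\delta_c$, define
\[
\ch f=\sum_{\nu\vdash k}\Bigl\langle\prod_sD_{b\nu_s},f\Bigr\rangle\,\mathsf m_\nu.
\]

\begin{lemma}\label{lem-ch}
{\rm(i)} For $x\in S(b\pi,\emptyset)$ we have $\hat f(x)=(-1)^{N+k}(\mathsf e_\pi,\ch f)$.

{\rm(ii)} We have $\ch\chi(I^-_{\nu[c]})\in\pm\mathsf m_\nu+\sum_{\nu'<\nu}\bZ\,\mathsf m_{\nu'}$. Consequently the support of $\fF I^-_{\nu[c]}$ meets $Y$.
\end{lemma}

\begin{proof}
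When pairing with $f$, we may set $t_{i,n}=0$ for $n>0$ unless $a\mid n$ and $i$ has colour $c$. Then $D_n$ and $H_n$ vanish unless $b\mid n$. So the ring homomorphism $\mathsf h_j\mapsto D_{bj}$ sends $(-1)^j\mathsf e_j$ to $H_{bj}$, and (i) follows from Proposition~\ref{prop-det}.

In (ii), $\ch$ is defined by Proposition~\ref{prop-block}. Each monomial of $D_{bj}$ now has the form $\prod_it_{i,n_i}$, where $i$ runs over the $e$ vertices of colour $c$ and $\sum n_i=aej$. The one with all $n_i$ equal is $t_{(j)[c]}$, and its coefficient is $\pm1$. Hence $\prod_sD_{b\nu'_s}$ is $\pm t_{\nu'[c]}$ plus monomials whose ungraded Jordan types strictly dominate that of $\nu'[c]$. Only multisegments whose Jordan type is dominated by that of $\nu[c]$ pair non-trivially with $\chi(I^-_{\nu[c]})$. This gives the formula. The last claim follows from (i), since the $\mathsf e_\pi$ form a basis.
\end{proof}

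\subsection{Nilpotent support character sheaves}

\begin{proposition}\label{prop-nil}
The sheaf $\fF I_\lambda^-$ has nilpotent support if and only if $\lambda$ is aperiodic. For $\mu$ aperiodic we have $\fF I_\mu^-\cong I^+_{\mu^\sharp}$.
\end{proposition}

\begin{proof}
Suppose that $\lambda=(k)[c]\sqcup\lambda'$. By Lemma~\ref{lem-res}, the support of $\fF I_\lambda^-$ contains that of $\fF I^-_{(k)[c]}\boxtimes\fF I^-_{\lambda'}$, which is not nilpotent by Lemma~\ref{lem-ch}. Reversing the grading gives the same statement for $I^+_\lambda$.

If $e=1$, only the empty multisegment is aperiodic, so assume $e>1$. Then $m\nmid a$, and $[i;a]$ is the only divisible module with its dimension vector. Hence $\fF M^-_{[i;a]}$ is a shift of $M^+_{[i;a]}$. For a word $\mathbf i=(i_1,\dots,i_r)$ put $M_{\mathbf i}^\pm=M^\pm_{[i_1;a]}*\dots*M^\pm_{[i_r;a]}$. Then $\fF M^-_{\mathbf i}\cong M^+_{\mathbf i}$, up to a shift whose parity depends only on the weight.

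We use the following theorem of Lusztig on cyclic quivers with at least two vertices (\cite[\S5]{L2} and~\cite[\S\S7,\,10]{L1}). In characteristic $0$, the constituents of the products of the constant sheaves attached to the vertices are exactly the IC sheaves of the distinguished orbits, and the class of each of these sheaves is a linear combination of classes of such products. We apply this to $\Gamma$. The Fourier transform for $\Gamma$ preserves the products, so by Lemma~\ref{lem-dual} it acts on these IC sheaves by Pyasetskii duality.

By~\eqref{eq-hall}, contraction identifies the algebra of functions on divisible nilpotent orbits with the algebra of functions on the nilpotent orbits of $\Gamma$. Let $\beta_\mu^\pm$ correspond to $\chi(\IC(\cO^\pm_{\bar\mu},\bC))$. By the previous paragraph there are rational numbers $c_{\mathbf i}$, indexed by the words of weight $w(\mu)$, such that
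\[
\beta_\mu^-=\sum c_{\mathbf i}\,\chi(M_{\mathbf i}^-),\qquad
\beta^+_{\mu^\sharp}=\pm\sum c_{\mathbf i}\,\chi(M^+_{\mathbf i})=\pm\widehat{\beta^-_\mu}.
\]
The inverse of contraction preserves the closure order, because it is induced by the morphism $\bar V\mapsto\bC[\xi]\otimes_{\bC[\xi^a]}\bar V$. So $\beta_\mu^\pm$ is supported on the closure of $\cO^\pm_\mu$ and is non-zero on $\cO_\mu^\pm$.

Expand $\beta^-_\mu$ in the triangular basis $\chi(I_\lambda^-)$. The coefficient of $\chi(I^-_\mu)$ is non-zero. Only constituents of the $M_{\mathbf i}^-$ occur, and their transforms have nilpotent support. Hence $\fF I_\mu^-=I^+_{\mu'}$ for some $\mu'$, and $\chi(I^+_{\mu'})$ occurs in $\beta^+_{\mu^\sharp}$. So $\mu'\leq\mu^\sharp$. By the first paragraph $\mu'$ is aperiodic, and~\eqref{perm} gives $\mu'=\mu^\sharp$.
\end{proof}

For $\ell=0$ this gives~\cite[Conjecture 4.1]{X}.

\subsection{Proof of Theorem~\ref{thm-AI}}\label{ssec-proof}
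We use induction on $N$. Call $\lambda$ \emph{primitive} if $\lambda=(q)[c]$ with $q\in Q$. In Steps 1 and 2 we show that
\begin{equation}\label{eq-phi}
A_\lambda=\fF I^-_{\phi(\lambda)}\quad\text{for some $\phi(\lambda)$ of weight $w(\lambda)$.}
\end{equation}
The map $\phi$ is injective by Lemma~\ref{lem-cliff}. In Steps 3 and 4 we show that it is the identity. For aperiodic $\lambda$ both statements follow from Proposition~\ref{prop-nil}.

\smallskip
{\bf Step 1.} Let $\lambda$ be neither aperiodic nor primitive. By Lemmas~\ref{lem-cliff} and~\ref{lem-ind}, $A_\lambda$ is a constituent of $A_{(q_1)[c_1]}*\dots*A_{(q_r)[c_r]}*A_\mu$, where the $q_s$ with $c_s=c$ are the parts of $\pi(\nu^c)$. All factors have dimension less than $N$. So~\eqref{eq-phi} follows from the induction hypothesis and Proposition~\ref{prop-block}.

\smallskip
{\bf Step 2.} Let $\lambda=(q)[c]$ be primitive. It is the only primitive multisegment of weight $q\delta_c$. So exactly one $\lambda'$ of this weight is not yet a value of $\phi$. We show that $X=\fF I^-_{\lambda'}$ is $A_\lambda$.

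By Lemma~\ref{lem-ch}, the support of $\fF I^-_{\nu[c]}$ meets $Y$ for every $\nu\vdash q$. On the other hand, for non-primitive $\lambda''$ of weight $q\delta_c$, the support of $A_{\lambda''}$ contains invertible elements only if $\lambda''=\nu[c]$ with $\nu\neq(q)$. Counting shows that $\supp X$ meets $Y$. Invertibility and regularity are open conditions, and points with non-zero stalk are divisible. So $X=\IC(S,\cL)$ with $S\subset S(b\pi,\emptyset)$ for some $\pi\vdash q$.

Suppose that $\pi$ has at least two parts. Apply Lemma~\ref{lem-res} to the decomposition of an element of $S$ into indecomposables, taking for $\cL'$ an irreducible subsheaf of $\cL|_{S'}$. By induction $\IC(S',\cL')=\boxtimes_sA_{\lambda_s}$, and $S_{\lambda_s}=S((b\pi_s),\emptyset)$. So every $\lambda_s$ is primitive, $S$ is dense in $S(b\pi,\emptyset)$, and $\cL'=\boxtimes_s\cK_{c_s}$. By Frobenius reciprocity, $\cL$ is a quotient of the direct image of $\boxtimes_s\cK_{c_s}$ from $\tilde S$, restricted to $S$. By Lemma~\ref{lem-cliff}, $X=A_{\lambda''}$ for a non-primitive $\lambda''$. This contradicts the choice of $\lambda'$. Hence $\pi=(q)$.

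It remains to identify the local system. Lift $c$ to an integer. Let $t\in\bC^*$ act on $E_V^+$ by multiplying the component $V_{c-1}\to V_c$ by $t$, and act dually on $E_V^-$. Put $n(j)=\lfloor(j-c)/m\rfloor$. For a divisible multisegment $\tau$, with its segments lifted to $\bZ$, put
\[
h(\tau)=\sum_{[i;k]\in\tau}\ \sum_{j=i}^{i+k-1}n(j).
\]
Cutting the segments into pieces of length $a$ shows that $h(\tau)$ modulo $a$ depends only on $w(\tau)$. Let $h=h([c;N])$. Since $[c;N]$ has weight $q\delta_c$, we have $h\equiv h(\lambda')\pmod a$. Consider the group
\[
\hat K_h=\{(g,t,u)\in G_V\times\bC^*\times\bC^*\mid t^h\det g=u^a\}.
\]
For $v\in V_c$, the action of $t$ multiplies $\Delta(x,v)$ by $t^h$. So $\cK_c$ is $\hat K_h$-equivariant.

Let $y\in\cO^-_{\lambda'}$, and let $g(t)\in G_V$ multiply each Jordan basis vector of lifted degree $j$ by $t^{-n(j)}$. The stabiliser of $y$ in $G_V\times\bC^*$ is $\Aut(y)\rtimes\{(g(t),t)\}$. On this group $t^h\det g$ is the $a$-th power of a character, because $h\equiv h(\lambda')$. So $I^-_{\lambda'}$ is $\hat K_h$-equivariant, and therefore so is $X$.

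Finally, $G_V\times\bC^*$ acts transitively on $S((bq),\emptyset)$, with connected stabilisers $\Aut(x)$. So this stratum carries at most one irreducible $\hat K_h$-equivariant local system on which $C_a$ acts by $\psi$. Thus $X=A_\lambda$.

\smallskip
{\bf Step 3.} We now know that $\phi$ is a weight-preserving permutation. If $\phi(\lambda)=\nu[c]$, then $\supp A_\lambda$ meets $Y$. So $\lambda$ has empty aperiodic part, and its weight forces $\lambda=\nu'[c]$ with $|\nu'|=|\nu|$. For fixed $c$ and $k$, we may therefore regard $\phi$ as a permutation of the partitions of $k$. By~\eqref{perm}, it is the identity on these once we show that $\phi(\nu)\leq\nu$.

Suppose first that $\nu$ consists of $r$ parts equal to $q\in Q$. Since $Y_q$ is smooth, the restriction of $A_{\nu[c]}$ to $Y$ is a shift of $\cK_c|_{Y_q}$, extended by zero. Let $f=\chi(I^-_{\phi(\nu)[c]})$, and let $\omega$ be the involution exchanging $\mathsf e_j$ and $\mathsf h_j$. Lemma~\ref{lem-ch}(i) gives
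\[
\omega(\ch f)=\pm\sum_{\rho\vdash r}\mathsf m_{q\rho}=\pm\mathsf h_r(X_1^q,X_2^q,\dots).
\]
Expanding in power sums, we obtain $\ch f=\pm\mathsf e_r(X_1^q,X_2^q,\dots)=\pm\mathsf m_\nu$. By Lemma~\ref{lem-ch}(ii), $\phi(\nu)=\nu$.

For any other $\nu$, write each $\nu_{(q)}$ as the sum of its columns. This expresses $\nu$ as a sum of $t\geq2$ partitions $\rho^1,\dots,\rho^t$ of the kind just treated. By Lemmas~\ref{lem-ind} and~\ref{lem-K}, the product $A_{\rho^1[c]}*\dots*A_{\rho^t[c]}$ is supported on the closure of $S_{\nu[c]}$. On that stratum it is given by $\cK_c\otimes(\boxtimes_qM^{\nu_{(q)}^t})$, so it has $A_{\nu[c]}$ as a constituent. By induction, $I^-_{\phi(\nu)[c]}$ is a constituent of $I^-_{\rho^1[c]}*\dots*I^-_{\rho^t[c]}$. The Jordan type of an extension of nilpotent operators is dominated by the sum of their Jordan types. Hence $\phi(\nu)\leq\nu$.

\smallskip
{\bf Step 4.} Let $\lambda$ be as in~\eqref{eq-dec}. Apply Lemma~\ref{lem-res} to $A_\lambda$, with $S'$ the set of elements of $\prod_cS_{\nu^c[c]}\times\cO^+_{\mu^\sharp}$ whose components have disjoint spectra. By the definition of $\cT_\lambda$, we may take $\IC(S',\cL')=\boxtimes_cA_{\nu^c[c]}\boxtimes A_\mu$. By Step 3 and Proposition~\ref{prop-nil}, its transform is $\boxtimes_cI^-_{\nu^c[c]}\boxtimes I^-_\mu$, whose support meets $\cO_\lambda^-$. So $\lambda\leq\phi(\lambda)$ for all $\lambda$, and $\phi$ is the identity by~\eqref{perm}.\qed

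\subsection{Cuspidal character sheaves}
Call a character sheaf \emph{cuspidal} if it is not a constituent of a product of two character sheaves attached to non-zero graded spaces. For $\ell=0$ this is the notion of~\cite{X}. For $\ell>0$ it is the analogue of what~\cite{AHJR1} calls supercuspidal. The case $\ell=0$ of the next result was conjectured in~\cite{X} and proved in~\cite{LVX}.

\begin{corollary}
For $N>0$, the sheaf $A_\lambda$ is cuspidal if and only if $\lambda=(1)[c]$, or $\lambda=[i;a]$ and $m\nmid a$.
\end{corollary}

\begin{proof}
In the listed cases an element of $S_\lambda$ has no proper non-zero submodule of dimension divisible by $a$, so it lies in the support of no product. The other aperiodic $\lambda$ occur in the products $M^-_{\mathbf i}$. The other primitive $\lambda$ occur in the products~\eqref{eq-P}. All remaining $\lambda$ are covered by Step 1.
\end{proof}

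\section{Character sheaves: type II, and all types in characteristic $2$}\label{sec-II}

\subsection{Character sheaves}
Assume that the grading has type II, or that it has type I or III and $\ell=2$. By \S\ref{ssec-orb}, every irreducible equivariant local system on a nilpotent orbit is then trivial.

\begin{theorem}\label{thm-II}
Let $\cO_\lambda^-$ be a nilpotent orbit, and write $\lambda=\nu^\circ\sqcup\mu$ with $\mu$ distinguished. Then
\[
\fF\,\IC(\cO_\lambda^-,\bk)\cong\IC\bigl(S(\pi(\nu),\check\mu),\cL_\nu\bigr).
\]
In particular, the sheaves on the right are precisely the character sheaves.
\end{theorem}

\begin{corollary}
The character sheaves with nilpotent support are the $\IC(\cO,\bk)$ with $\cO\subset\cN_1$ distinguished.
\end{corollary}

In type II with $\ell=0$, the corollary is~\cite[Conjecture 5.1]{X}. In that case the theorem also shows that the bijection used for counting in~\cite[\S5.4]{X} is the Fourier transform, with our labelling of the representations of symmetric groups.

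We deduce Theorem~\ref{thm-II} from the case $a=1$ of Theorem~\ref{thm-AI}. In that case there is a single colour $0$, and $\cK_0$ is trivial.

\subsection{Proof of Theorem~\ref{thm-II} in types II and III}
Write $B_\lambda=\IC(S(\pi(\nu),\check\mu),\cL_\nu)$. We first show that every character sheaf is some $B_\lambda$.

Let $\IC(S,\cL)$ be a character sheaf, with $S$ contained in one Jordan class. By \S\ref{ssec-orb}, an element $x\in S$ gives an orthogonal decomposition
\[
V=V'\oplus\Hyp(U_1)\oplus\dots\oplus\Hyp(U_r).
\]
Here $x$ is nilpotent on $V'$, the operator $x^m$ has a single eigenvalue $z_s\neq0$ on $U_s$, and the $z_s$ (in type III, the $\pm z_s$) are distinct. Let $\gamma$ act trivially on $V'$ and with distinct positive weights on the $U_s$. Then
\[
L=K(V')\times\prod_sG_{U_s},\qquad\Ll_1=\Lg_1(V')\times\prod_sE^+_{U_s}.
\]
Let $S'$ be the $L$-saturation of the component of $x$ in $S\cap\Ll_1$. For every composition factor $\cL'$ of $\cL|_{S'}$, Lemma~\ref{lem-res} shows that $\IC(S',\cL')$ is an external product of character sheaves. The first factor has nilpotent support, so by Lemma~\ref{lem-dual} it is $\IC(\cO^+_{\check\mu},\bk)$ with $\mu$ distinguished. The generic element in the support of any other factor has a single eigenvalue, which is non-zero. By Theorem~\ref{thm-AI} that factor is $\IC(S((\pi_s),\emptyset),\bk)$ with $\pi_s\in Q$. Hence $S$ is dense in $S(\pi,\check\mu)$, and all composition factors of $\cL|_{S'}$ are trivial.

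Let $\hat S\to S$ be the Galois covering on which $z_1,\dots,z_r$ are well defined. Its group is $W_\pi$ in type II and $\{\pm1\}^r\rtimes W_\pi$ in type III. Both $S'$ and $\hat S$ fibre over the same open subset of $(\bC^*)^r$, and their fibres are single orbits of $L$ and $K$ respectively. By \S\ref{ssec-orb}, the subgroup $K(V')\subset L$ meets every component of the centraliser of $x$ in $K$. So the map of equivariant fundamental groups $\pi_1^L(S')\to\pi_1^K(\hat S)$ is surjective. The pull-back of $\cL$ to $\hat S$ therefore has trivial composition factors. It is semisimple by Clifford's theorem, and hence trivial.

Thus $\cL$ comes from a simple module of the Galois group. In type III the normal $2$-subgroup $\{\pm1\}^r$ acts trivially on this module, since $\ell=2$. So $\cL=\cL_\nu$ for some $\nu$ with $\pi(\nu)=\pi$, as claimed.

The number of character sheaves equals the number of orbits $\cO_\lambda^-$. It follows that $B_\lambda=\fF\,\IC(\cO^-_{\phi(\lambda)},\bk)$ for a permutation $\phi$ of the orbits. By Lemma~\ref{lem-dual}, $\phi$ permutes the distinguished orbits and then fixes each of them.

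For general $\lambda=\nu^\circ\sqcup\mu$, write $V=V'\oplus\Hyp(U)$ with $\dim U_i=|\nu|$ for all $i$. Apply Lemma~\ref{lem-res} to $B_\lambda$, with $L=K(V')\times G_U$ and
\[
S'=(\cO^+_{\check\mu}\times S_{\nu[0]})\cap S(\pi(\nu),\check\mu).
\]
Then $\IC(S',\cL_\nu|_{S'})=B_\mu\boxtimes A_{\nu[0]}$. By the distinguished case and Theorem~\ref{thm-AI}, the support of its transform contains $\cO^-_\mu\times\cO^-_{\nu[0]}\subset\cO_\lambda^-$. So $\lambda\leq\phi(\lambda)$, and~\eqref{perm} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm-II} in type I}
Here $\ell=2$, and the nilpotent orbits are indexed by all self-dual multisegments. Let $\lambda=\nu[0]\sqcup\mu$ be one of them. Consider the type AI sheaves $I_\lambda^-$ on $E_V^-$ and $A_\lambda$ on $E_V^+$, for $a=1$, and put $Z=\supp I_\lambda^-$. The involution $\sigma$ preserves commutation and acts on multisegments by duality, so $\mu^\sharp$ is self-dual. Hence $S_\lambda$ is $\sigma$-stable, and its fixed locus is the type I stratum $S=S(\pi(\nu),\mu^\sharp)$. We claim that
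\begin{equation}\label{eq-smith}
\supp\fF\,\IC(S,\cL_\nu)\subset Z.
\end{equation}

Both $I_\lambda^-$ and $A_\lambda$ have evident $\sigma$-equivariant structures. For the latter, $\sigma$ acts trivially over $S$, since it does not move eigenvalues. As $\ell=2$, a simple perverse sheaf has at most one such structure. So the isomorphism $\fF I_\lambda^-\cong A_\lambda$ is equivariant. Let $p:E_V^-\to\Lg_{-1}$ be the $\sigma$-invariant projection, which is the transpose of the inclusion $\Lg_1\subset E_V^+$. By base change, $\fF(p_!I_\lambda^-)$ is a shift of $A_\lambda|_{\Lg_1}$, as a complex of sheaves of modules over the group algebra $R=\bk[\sigma]$.

Let $y\in\Lg_{-1}\setminus Z$. The only fixed point of $\sigma$ in $p^{-1}(y)$ is $y$, so $\sigma$ acts freely on $p^{-1}(y)\cap Z$. The stalk of $p_!I_\lambda^-$ at $y$ is therefore a perfect complex of $R$-modules; this is the basic observation of Smith theory, see~\cite{T}. By constructibility, these stalks are represented by complexes of free modules in a range of degrees independent of $y$.

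Let $C$ be the cellular chain complex of the $2n$-sphere with the antipodal action. It has one copy of $R$ in each degree from $-2n$ to $0$, and cohomology only at the two ends. Put
\[
P={}^p\!H^{-n}(C\otimes_Rp_!I_\lambda^-).
\]
Outside $Z$, the stalks of $C\otimes_Rp_!I_\lambda^-$ are concentrated within a bounded distance of the degrees $0$ and $-2n$. So for large $n$ the perverse sheaf $P$ is supported on $Z$.

On the other hand, $C\otimes_R\cL_\nu=\bigoplus_{j=0}^{2n}\cL_\nu[j]$ on $S$, since $\sigma$ acts trivially there and $\ell=2$. So for large $n$ we have $(\fF P)|_S=\cL_\nu[\dim S]$. Moreover $S$ is open in $\bar S_\lambda\cap\Lg_1$, which contains $\supp\fF P$. Hence $\IC(S,\cL_\nu)$ is a subquotient of $\fF P$, and~\eqref{eq-smith} follows.

By~\eqref{eq-smith}, we have $\IC(S,\cL_\nu)=\fF\,\IC(\cO^-_{\phi(\lambda)},\bk)$, where $\phi(\lambda)\leq\lambda$ in the closure order of $G_V$-orbits. The sheaves on the left are pairwise non-isomorphic, so $\phi$ is a permutation. It is the identity by~\eqref{perm}. Finally, the case $\nu=\emptyset$ and Lemma~\ref{lem-dual} show that $\mu^\sharp$ equals the type I dual $\check\mu$.\qed

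\begin{thebibliography}{AHJR2}

\bibitem[AHJR1]{AHJR1} P. Achar, A. Henderson, D. Juteau and S. Riche, \emph{Modular generalized Springer correspondence I: the general linear group}, J. Eur. Math. Soc. 18 (2016); arXiv:1307.2702.

\bibitem[AHJR2]{AHJR2} P. Achar, A. Henderson, D. Juteau and S. Riche, \emph{Modular generalized Springer correspondence II: classical groups}, J. Eur. Math. Soc. 19 (2017); arXiv:1404.1096.

\bibitem[C]{C} T. Chatterjee, \emph{Fourier transform on graded Lie algebras}, arXiv:2211.14217.

\bibitem[EM]{EM} S. Evens and I. Mirkovi\'c, \emph{Fourier transform and the Iwahori--Matsumoto involution}, Duke Math. J. 86 (1997).

\bibitem[HL]{HL} A. Hazeltine and C.-H. Lo, \emph{Algorithms on the Pyasetskii involution on local Langlands parameters of classical groups}, arXiv:2604.11049.

\bibitem[H]{H} A. Henderson, \emph{Fourier transform, parabolic induction, and nilpotent orbits}, Transform. Groups 6 (2001).

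\bibitem[J]{J} G. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LTVX]{LTVX} W. Liu, C.-C. Tsai, K. Vilonen and T. Xue, \emph{Cuspidal character sheaves on graded Lie algebras}, arXiv:2409.04030.

\bibitem[LVX]{LVX} W. Liu, K. Vilonen and T. Xue, \emph{Cuspidal character sheaves on graded Lie algebras II}, arXiv:2512.20472.

\bibitem[L1]{L1} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).

\bibitem[L2]{L2} G. Lusztig, \emph{Affine quivers and canonical bases}, Publ. Math. IH\'ES 76 (1992).

\bibitem[L3]{L3} G. Lusztig, \emph{Study of antiorbital complexes}, arXiv:0910.4147.

\bibitem[LY]{LY} G. Lusztig and Z. Yun, \emph{$\mathbf Z/m$-graded Lie algebras and perverse sheaves, I}, Represent. Theory 21 (2017).

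\bibitem[P]{P} V. S. Pyasetskii, \emph{Linear Lie groups acting with finitely many orbits}, Funct. Anal. Appl. 9 (1975).

\bibitem[QSS]{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra 59 (1979).

\bibitem[T]{T} D. Treumann, \emph{Smith theory and geometric Hecke algebras}, Math. Ann. 375 (2019).

\bibitem[VX1]{VX1} K. Vilonen and T. Xue, \emph{Character sheaves for classical symmetric pairs}, Represent. Theory 26 (2022).

\bibitem[VX2]{VX2} K. Vilonen and T. Xue, \emph{Character sheaves for symmetric pairs: special linear groups}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[V]{V} E. B. Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. 10 (1976).

\bibitem[X]{X} T. Xue, \emph{Character sheaves for classical graded Lie algebras}, arXiv:2202.05831.

\end{thebibliography}
\end{document}
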